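\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{definition}{Definition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\scal}{scal}

\begin{document}
\title{Piecewise flat approximation and the determinant of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the determinant of the Hodge Laplacian on a closed Riemannian $n$-manifold with the determinants on piecewise flat spaces which approximate it, such as those of Regge calculus. The determinants converge as the mesh tends to zero if $n\leq 3$. In every dimension $n\geq 4$ there are Regge approximations whose determinants tend to zero instead, and we find their leading asymptotics. Both results come from a uniform description of the heat trace at times above and below the square of the mesh.
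\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\geq 2$. By a piecewise flat space we mean a finite simplicial complex $X$ glued from Euclidean simplices, with its path metric.

\begin{definition}
Let $\Lambda\geq 1$ and $h>0$. The space $X$ is a \emph{$(\Lambda,h)$-approximation} of $M$ if
\begin{enumerate}
\item[(i)] every $n$-simplex has diameter at most $h$ and all altitudes at least $h/\Lambda$;
\item[(ii)] there is a homeomorphism $\Phi:X\to M$ such that $\Phi$ and $\Phi^{-1}$ have Lipschitz constant at most $1+\Lambda h^2$.
\end{enumerate}
\end{definition}

The basic examples are the \emph{Regge approximations}. Take a fine triangulation of $M$ by uniformly nondegenerate Riemannian simplices of comparable size. Replace each of them by the Euclidean simplex whose edge lengths are the Riemannian distances between its vertices. Condition (ii) is then the metric distortion estimate of \cite{dvw}.

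Fix a degree $p$, and let $\Delta_M$ and $\Delta_X$ be the Hodge Laplacians on $p$-forms. The second is defined using the $L^2$ de Rham complex of the Lipschitz manifold $X$ \cite{te}; for $p=0$ it is the Friedrichs Laplacian. Write $Z_X(t)=\Tr e^{-t\Delta_X}$. The zeta function and the determinant are
\[
\zeta_X(s)=\frac{1}{\Gamma(s)}\int_0^\infty\big(Z_X(t)-\dim\ker\Delta_X\big)t^{s-1}\,dt,\qquad
\det\Delta_X=e^{-\zeta_X'(0)},
\]
and we use the same notation for $M$. We ask whether $\det\Delta_X$ converges to $\det\Delta_M$ as $h\to0$.

Throughout, $M$, $\Lambda$ and $p$ are fixed and $h$ is small. Constants may depend on $M$, $\Lambda$ and $p$, but never on $X$ or $h$.

\subsection{Motivation}

Regge \cite{re} proposed piecewise flat spaces as a replacement for smooth metrics in general relativity. Cheeger, M\"uller and Schrader \cite{cms} justified this for the action: the scalar curvature and the other Lipschitz--Killing curvatures of Regge approximations converge, as measures, to those of $M$. If a free field is placed on the space, its partition function is a power of $\det\Delta_X$. Our question is thus whether the effective action of such a field has the right continuum limit too.

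Each eigenvalue of $\Delta_X$ converges, but this does not decide the matter. The regularization of the determinant depends on $Z_X(t)$ as $t\to0$ with $h$ fixed. At those times the heat flow sees a space which is flat away from about $h^{-n}$ singular simplices. The determinant adds up the effects of all of them.

\subsection{Prior work}

The spectral theory of piecewise flat spaces was developed by Cheeger \cite{ch}. He showed that the short-time expansion of $Z_X(t)$ has only finitely many terms, with coefficients determined by the links of the simplices. If $\Sigma$ is a piecewise flat surface with cone angles $2\pi-\theta_i$ and $p=0$, his expansion reads
\begin{equation}\label{cheeger}
Z_\Sigma(t)=\frac{\operatorname{Area}(\Sigma)}{4\pi t}+\frac{\chi(\Sigma)}{6}+\sum_i\frac{\theta_i^2}{24\pi(2\pi-\theta_i)}+O(t^\infty).
\end{equation}

For surfaces the determinant itself is given by explicit formulas of Polyakov type, due to Aurell and Salomonson \cite{as}, Kokotov \cite{ko} and Kalvin \cite{ka}. Menotti and Peirano \cite{mp} used a formula of this kind to compare two-dimensional Regge gravity with the Liouville action. These are the closest results to ours. They rest on conformal covariance in dimension two, and we know of no earlier result on our question when $n\geq3$.

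A different way to discretize is to replace the operator by a matrix. This is the setting of M\"uller's proof of the Ray--Singer conjecture \cite{mu} and of the determinant asymptotics in \cite{ik,ve}. Here the metric is discretized and the operator still acts on a function space.

The reverse limit, in which smooth spaces converge to a singular one, was studied by Mazzeo and Rowlett \cite{mr} for the heat trace and by Sher \cite{sh} for the determinant. In section 3 we use the technique of \cite{sh} for passing from a two-scale description of the heat trace to $\zeta'(0)$: the Mellin integral is cut at the square of the small length.

\subsection{Main results}

Our first result is a comparison formula which holds in every dimension and degree.

\begin{theorem}\label{det}
If $X$ is a $(\Lambda,h)$-approximation of $M$, then $\zeta_X(0)-\zeta_M(0)=O(h^{4-n})$ and
\[
\log\det\Delta_X=\log\det\Delta_M-2\big(\zeta_X(0)-\zeta_M(0)\big)\log h+O(h^{4-n}).
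\]
In particular $\det\Delta_X\to\det\Delta_M$ when $n\leq3$. The error is $O(h^2|\log h|)$ for $n=2$ and $O(h|\log h|)$ for $n=3$.
\end{theorem}

The restriction on the dimension cannot be removed. The examples are products, which we triangulate without adding vertices.

\begin{theorem}\label{div}
Let $p=0$.

a) Let $M=S_1\times S_2$, where $S_j$ is a closed surface with area $A_j$ and curvature $K_j$. If $X$ is a product of $(\Lambda,h)$-approximations of $S_1$ and $S_2$, then
\[
\log\det\Delta_X=\frac{1}{120\pi^2}\Big(A_2\int_{S_1}K_1^2+A_1\int_{S_2}K_2^2\Big)\log h+O(1).
\]

b) Let $n\geq5$ and $M=S^2\times T$, where $S^2$ is the unit sphere and $T=\mathbb R^{n-2}/\mathbb Z^{n-2}$. Let $X=\Sigma\times T$, where $\Sigma$ is a $(\Lambda,h)$-approximation of $S^2$ whose vertices have angle defects $\theta_i$ and mutual distances $d_{ij}$. Then
\[
\log\det\Delta_X=-c_n\sum_{i\neq j}\frac{\theta_i\theta_j}{d_{ij}^{\,n-2}}+o(h^{4-n}),\qquad
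c_n=\frac{\Gamma(\frac n2-1)\,\Gamma(\frac n2+1)^2}{8\pi^{n/2+1}(n+1)!}.
\]
If all $\theta_i\geq0$, the sum is bounded above and below by positive multiples of $h^{4-n}$.

Consequently, for every $n\geq4$ there is a sequence of Regge approximations of $S^2\times T$, with $\Lambda$ fixed and $h\to0$, along which $\det\Delta_X\to0$.
\end{theorem}

The sum in b) is a pairwise attraction between the conical strata. In four dimensions this attraction is known in physics as the Casimir force between parallel cosmic strings \cite{bo}.

\begin{remark}
Theorem \ref{div} shows that there is no general convergence theorem for $n\geq4$. We do not claim that every sequence of approximations in those dimensions diverges.
\end{remark}

Both theorems are deduced from the following description of the heat trace. Recall that $Z_M(t)\sim\sum_{k\geq0}a_kt^{(k-n)/2}$ as $t\to0$, with $a_k=0$ for odd $k$.

\begin{theorem}\label{structure}
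Let $X$ be a $(\Lambda,h)$-approximation of $M$. There are numbers $b_0,\dots,b_n$, depending on $X$, with
\begin{equation}\label{coeff}
b_0-a_0=O(h^2),\qquad b_k-a_k=O(h^{4-k})\quad(1\leq k\leq n),
\end{equation}
such that, for some $c>0$,
\begin{align}
Z_X(t)&=\sum_{k=0}^nb_kt^{(k-n)/2}+O\big(h^{4-n}e^{-ch^2/t}\big),&&0<t\leq h^2,\label{below}\\
Z_X(t)&=Z_M(t)+(b_0-a_0)t^{-n/2}+O\big(t^{-n/2}(h^4+h^2t^{\nu})\big),&&h^2\leq t\leq1.\label{above}
\end{align}
Here $\nu=2$ if $n=2$, and $\nu=1$ if $n\geq3$.
\end{theorem}

The $b_k$ are Cheeger's coefficients. What is new in (\ref{below}) is the factor $h^{4-n}$. The angle defects of $X$ are $O(h^2)$, so one might expect each of the $h^{-n}$ simplices to contribute $h^2$. The theorem says that the terms linear in the defects cancel.

Theorem \ref{structure} also controls the rest of the zeta function.

\begin{corollary}\label{zeta}
As $h\to0$, $\zeta_X(s)\to\zeta_M(s)$ locally uniformly on the half-plane $\Re s>n/2-2$ with the points $(n-k)/2$, $0\leq k\leq3$, removed.
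\end{corollary}

\subsection{Outline of the proof}

In section 2 we move the eigenvalue problem for $X$ to a fixed Hilbert space and estimate the heat trace for large time. We then assume Theorem \ref{structure}. Section 3 derives Theorem \ref{det} and Corollary \ref{zeta} from it, and section 4 derives Theorem \ref{div}.

Theorem \ref{structure} is proved in section 5 by looking at $X$ in two ways. First, $X$ is an $L^\infty$ perturbation of $M$ of size $h^2$. Spectral traces are twice differentiable under such perturbations, and their first variation is local. This supplies the factor $h^4$, but no expansion as $t\to0$. Second, $X$ is locally a cone, so that certain traces satisfy an exact differential equation in the scale. This supplies an expansion, but no smallness. We obtain (\ref{below}) by solving the equation with the bounds from the first point of view.

The Appendix contains the second-order calculation needed for Theorem \ref{div} b).

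\section{Spectral convergence}

\subsection{Rough metrics}

Bi-Lipschitz maps preserve $L^2$ forms and the maximal domain of $d$ \cite{te}. Using $\Phi$, we may therefore regard $X$ as $M$ with a measurable metric
\[
\tilde g=g+\gamma,\qquad\|\gamma\|_\infty\leq Ch^2.
\]
The operator $d$ is unchanged, and only the inner products vary. Hence $\dim\ker\Delta_X=\dim\ker\Delta_M$. The nonzero spectrum on $p$-forms is the union of the nonzero spectra of $d^*d$ on $q$-forms for $q=p-1$ and $q=p$.

Let $\gamma$ now be any measurable symmetric tensor with $\varepsilon=\|\gamma\|_\infty$ small. The inner product of $\tilde g$ on $q$-forms is $\langle A_q\,\cdot,\cdot\rangle$, where the bracket is that of $g$. The endomorphism $A_q$ is pointwise an analytic function of $\gamma$, and $A_q=I+O(\varepsilon)$.

Let $\mathcal H$ be the $g$-orthogonal complement of $\ker d$ in the $L^2$ $q$-forms, and let $P$ be the projection onto it. We identify $\mathcal H$ with $L^2/\ker d$. The quotient norm induced by $\tilde g$ is given by a Schur complement:
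\[
\inf_{d\eta=0}\langle A_q(\omega+\eta),\omega+\eta\rangle=\langle m\omega,\omega\rangle,\qquad m=(PA_q^{-1}P)^{-1}\text{ on }\mathcal H.
\]
So the nonzero eigenvalues of $d^*d$ for $\tilde g$ are the min-max values of
\begin{equation}\label{rayleigh}
\frac{\langle A_{q+1}d\omega,d\omega\rangle}{\langle m\omega,\omega\rangle},\qquad\omega\in\mathcal H\cap\operatorname{dom}d.
\end{equation}
This characterization goes back to Dodziuk \cite{do}.

\subsection{Large time}

\begin{lemma}\label{long}
For $t\geq1$ we have $|Z_X(t)-Z_M(t)|\leq Ch^2e^{-ct}$.
\end{lemma}

\begin{proof}
By (\ref{rayleigh}), the nonzero eigenvalues of $\Delta_X$ are those of $\Delta_M$ multiplied by factors $1+O(h^2)$. The zero eigenvalues cancel. The difference is therefore at most $Ch^2\sum t\lambda e^{-t\lambda/2}$, summed over the nonzero eigenvalues of $\Delta_M$.
\end{proof}

\section{The determinant formula}

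In this section we assume Theorem \ref{structure}. For $\Re s>n/2$,
\begin{equation}\label{mellin}
\Gamma(s)\big(\zeta_X(s)-\zeta_M(s)\big)=\int_0^\infty\big(Z_X(t)-Z_M(t)\big)t^{s-1}\,dt.
\end{equation}
We split this integral into pieces and continue each one in $s$. Write $\sigma=\Re s$. The estimates are locally uniform in $s$, away from the poles that are displayed.

\subsection{Large time and the volume term}

By Lemma \ref{long}, the integral over $[1,\infty)$ is entire and $O(h^2)$. On $(0,1]$ we first remove the term $(b_0-a_0)t^{-n/2}$. It contributes $(b_0-a_0)/(s-n/2)$, which is also $O(h^2)$.

\subsection{Above the mesh}

By (\ref{above}), what remains on $[h^2,1]$ contributes an entire function bounded by
\begin{equation}\label{middle}
C\int_{h^2}^1(h^4+h^2t^\nu)\,t^{\sigma-1-n/2}\,dt.
\end{equation}
At $\sigma=0$ this is $O(h^{4-n})$. For $n=2$ we use here that $\nu=2$. In general (\ref{middle}) is at most $Ch^2\int_{h^2}^1t^{\sigma-n/2}\,dt$, which tends to zero if $\sigma>n/2-2$.

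\subsection{Below the mesh}

Let $\mu=1$ for even $n$ and $\mu=1/2$ for odd $n$. Then $2\mu\geq4-n$, and $Z_M(t)=\sum_{k\leq n}a_kt^{(k-n)/2}+O(t^\mu)$. By (\ref{below}), what remains on $(0,h^2]$ is
\[
\sum_{k=1}^n(b_k-a_k)t^{(k-n)/2}+O\big(h^{4-n}e^{-ch^2/t}+t^\mu\big).
\]
The error term contributes a function which is holomorphic for $\sigma>-\mu$ and is $O(h^{2\sigma+4-n})$. The sum contributes
\begin{equation}\label{poles}
\sum_{k=1}^n\frac{(b_k-a_k)\,h^{2s+k-n}}{s+(k-n)/2}.
\end{equation}
By (\ref{coeff}), each numerator is also $O(h^{2\sigma+4-n})$.

\subsection{Proof of Theorem \ref{det} and Corollary \ref{zeta}}

If $\sigma>n/2-2$, then $\sigma>-\mu$ and every piece tends to zero away from its poles. This proves the corollary.

At $s=0$, every piece except the term $k=n$ of (\ref{poles}) is holomorphic, with value $O(h^{4-n})$. Dividing (\ref{mellin}) by $\Gamma(s)$ gives
\[
\zeta_X(s)-\zeta_M(s)=\frac{(b_n-a_n)h^{2s}}{\Gamma(s+1)}+\frac{H(s)}{\Gamma(s)},\qquad H(0)=O(h^{4-n}).
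\]
Therefore $\zeta_X(0)-\zeta_M(0)=b_n-a_n=O(h^{4-n})$, and
\[
\zeta_X'(0)-\zeta_M'(0)=2(b_n-a_n)\log h+O(h^{4-n}).
\]
This proves Theorem \ref{det}. \qed

\medskip

The logarithm in the error is really present for surfaces. Take $n=2$, $p=0$ and $\chi(M)\neq0$. There are $O(h^{-2})$ vertices and $\sum\theta_i=2\pi\chi(M)$, so $\sum\theta_i^2\geq ch^2$. By (\ref{cheeger}), $b_2-a_2\geq ch^2$. Hence $\log\det\Delta_X-\log\det\Delta_M$ is positive and of exact order $h^2|\log h|$.

\section{Divergence in higher dimensions}

In this section $p=0$, and we continue to assume Theorem \ref{structure}.

\subsection{The examples}\label{examples}

Ordering the vertices of two complexes gives the standard triangulation of their product, which has no new vertices. Suppose both factors are $(\Lambda,h)$-approximations. After scaling by $1/h$, each product cell is an affine image, with bounded distortion, of a fixed product of simplices. So the product is a $(\Lambda',2h)$-approximation of the Riemannian product, with $\Lambda'$ independent of $h$. If the edge lengths in the factors are Riemannian distances, then by Pythagoras the same holds in the product.

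For $T$ we triangulate the cubes of side $1/N$ in the standard way. This does not change the metric.

For $S^2$ we divide each face of an inscribed icosahedron into $N^2$ congruent triangles and project radially. The result is a triangulation by uniformly nondegenerate geodesic triangles with sides comparable to $1/N$. Let $\Sigma$ be glued from the Euclidean triangles with the same side lengths. Map each of these affinely to the corresponding chordal triangle, and then radially to the sphere. Both maps have distortion $1+O(N^{-2})$, so $\Sigma$ satisfies (i) and (ii) with $h$ comparable to $1/N$. The angles of a spherical triangle exceed those of the Euclidean triangle with the same sides, so all $\theta_i>0$.

Thus $\Sigma\times T$ is a Regge approximation of $S^2\times T$, and the last assertion of Theorem \ref{div} follows from a) and b).

\subsection{Dimension four}

Heat traces multiply under products, and
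\[
Z_{S_j}(t)=\frac{A_j}{4\pi t}+\frac{\chi(S_j)}6+\frac{t}{60\pi}\int_{S_j}K_j^2+O(t^2).
\]
The expansion (\ref{cheeger}) has no term of order $t$. Its constant term is $\chi(S_j)/6+O(h^2)$ by (\ref{coeff}). Comparing constant terms on the two products gives
\[
\zeta_X(0)-\zeta_M(0)=-\frac1{240\pi^2}\Big(A_2\int_{S_1}K_1^2+A_1\int_{S_2}K_2^2\Big)+O(h^2).
\]
Part a) now follows from Theorem \ref{det}.

\subsection{Dimension five and higher}

Let $\Sigma$ be any $(\Lambda,h)$-approximation of $S^2$. Comparing areas of small discs under $\Phi$ shows that $|\theta_i|\leq Ch^2$. By (i), $d_{ij}\geq h/\Lambda$ for $i\neq j$. Hence a ball of radius $Lh$, $L\geq1$, contains $O(L^2)$ vertices.

Let $b_2$ be the constant term in (\ref{cheeger}), and put
\[
e(t)=Z_\Sigma(t)-\frac{\operatorname{Area}(\Sigma)}{4\pi t}-b_2.
\]
Theorem \ref{structure} and Lemma \ref{long}, applied to $S^2$, give
\begin{equation}\label{ebound}
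|e(t)|\leq Ct\,e^{-ch^2/t}\qquad\text{for all }t>0.
\end{equation}
For $t\leq1$ we have $Z_T(t)=(4\pi t)^{1-n/2}+O(e^{-c/t})$. The two explicit terms in $Z_\Sigma$ have bounded coefficients, so they contribute $O(1)$ to $\zeta_X'(0)$. So does the range $t\geq1$. Since $n\geq5$, we conclude that
\begin{equation}\label{reduce}
-\log\det\Delta_X=(4\pi)^{1-n/2}\int_0^\infty e(t)\,t^{-n/2}\,dt+O(1).
\end{equation}

The integral in (\ref{reduce}) and the sum in Theorem \ref{div} b) are both homogeneous of degree $2-n$ under scaling of $\Sigma$. To compare them, we may scale by a factor $1+O(h^2)$, adjust $\Lambda$ and $h$ by fixed factors, and assume that $\Sigma$ has area $4\pi$.

With $K_0$ the modified Bessel function, define functions on $(0,\infty)$ by
\[
U=\frac{K_0^2}{2\pi^2},\qquad (J_0f)(x)=\int_x^\infty f(y)\,y\log\frac yx\,dy,\qquad\kappa=J_0J_0U.
\]
Then
\begin{equation}\label{kbound}
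0<\kappa(x)\leq\bar\kappa(x):=C\big(1+\log_+(1/x)\big)e^{-cx}.
\end{equation}
For $\sigma>0$ set
\[
y(\sigma)=h^{-2}\int_0^\infty e^{-\sigma t/h^2}e(t)\,\frac{dt}t,\qquad
y^\flat(\sigma)=h^{-2}\sum_{i\neq j}\theta_i\theta_j\,\kappa\big(\sqrt\sigma\,d_{ij}/h\big).
\]
From (\ref{ebound}), (\ref{kbound}) and the count of vertices we get
\begin{equation}\label{ybound}
|y(\sigma)|+|y^\flat(\sigma)|\leq C\sigma^{-1}e^{-c\sqrt\sigma}.
\end{equation}

\begin{lemma}[Technical Lemma]\label{tech}
For each $\sigma>0$, $y(\sigma)-y^\flat(\sigma)\to0$ as $h\to0$.
\end{lemma}

We prove this in the Appendix and use it now. By Fubini's theorem,
\[
\Gamma(\tfrac n2-1)\int_0^\infty e(t)\,t^{-n/2}\,dt=h^{4-n}\int_0^\infty\sigma^{n/2-2}y(\sigma)\,d\sigma.
\]
Because $n\geq5$, the bound (\ref{ybound}) allows dominated convergence. We may thus replace $y$ by $y^\flat$ at the cost of $o(h^{4-n})$. The right side becomes
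\[
2\int_0^\infty x^{n-3}\kappa(x)\,dx\;\sum_{i\neq j}\theta_i\theta_j\,d_{ij}^{\,2-n}.
\]
To evaluate the integral, use
\[
\int_0^\infty x^{a-1}J_0f\,dx=\frac1{a^2}\int_0^\infty x^{a+1}f\,dx,\qquad
\int_0^\infty x^{a-1}K_0^2\,dx=\frac{2^{a-3}\Gamma(a/2)^4}{\Gamma(a)}.
\]
These give
\[
\int_0^\infty x^{n-3}\kappa\,dx=\frac{2^{n-2}\,\Gamma(\frac n2+1)^4}{\pi^2n^2(n-2)^2(n+1)!}.
\]
Inserting this in (\ref{reduce}) yields the formula in b), with the stated $c_n$.

The upper bound for the sum follows from $|\theta_i|\leq Ch^2$ and the count of vertices, since $n-2>2$. For the lower bound, suppose all $\theta_i\geq0$. Partition $\Sigma$ into at most $C(Lh)^{-2}$ sets of diameter at most $Lh$. We have $\sum\theta_i=4\pi$ and $\sum\theta_i^2\leq Ch^2$, so the Cauchy--Schwarz inequality gives
\[
\sum_{0<d_{ij}\leq Lh}\theta_i\theta_j\geq cL^2h^2-Ch^2.
\]
For a large fixed $L$ this is at least $h^2$. The sum in b) is then at least $L^{2-n}h^{4-n}$. This proves Theorem \ref{div}. \qed

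\section{The structure of the heat trace}

We now prove Theorem \ref{structure}. We need test functions other than the Gaussian. Let $\mathcal S$ be the Fr\'echet space of even Schwartz functions on $\mathbb R$. Each $F\in\mathcal S$ can be written $F(\xi)=f(\xi^2)$ with $f$ a Schwartz function.

\subsection{Smooth metrics}

We recall two standard consequences of the semiclassical functional calculus; see \cite[Chapters 8 and 9]{ds}. Let $Q$ be one of $I$, $r^2d^*d$ and $r^2dd^*$, and let $f$ be a Schwartz function. On the diagonal, the kernel of $Qf(r^2\Delta_M)$ has an expansion as $r\to0$ in the powers $r^{-n},r^{2-n},r^{4-n},\dots$. The intermediate powers are absent because the corresponding symbols are odd. The expansion is uniform on $M$ and in compact families of smooth metrics.

For $Q=I$, the first two terms of the trace are
\begin{equation}\label{weyl}
\Tr F(r\sqrt{\Delta_M})=r^{-n}\Big(w_0(F)\Vol M+r^2w_1(F)\int_M\scal+O(r^4)\Big).
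\end{equation}
Here $w_0$ and $w_1$ are continuous linear functionals on $\mathcal S$ which depend only on $n$ and $p$. They satisfy $w_j(F(\rho\,\cdot))=\rho^{2j-n}w_j(F)$.

\subsection{Bounded perturbations of the metric}

\begin{proposition}\label{rough}
There is $\varepsilon_0>0$ with the following property. Let $\tilde g=g+\gamma$ be a measurable metric with $\varepsilon=\|\gamma\|_\infty\leq\varepsilon_0$, and let $\tilde\Delta$ be its Laplacian on $p$-forms. For $F\in\mathcal S$ and $0<r\leq1$,
\[
\Big|\Tr F(r\sqrt{\tilde\Delta})-\Tr F(r\sqrt{\Delta_M})-r^{-n}w_0(F)(\Vol\tilde g-\Vol g)\Big|\leq C_F\,r^{-n}(\varepsilon^2+\varepsilon r^{2\nu}).
\]
\end{proposition}

\begin{proof}
Let $g_s=g+s\gamma/\varepsilon$. We bound the second derivative of the trace in $s$, and then compute the first derivative at $s=0$. The harmonic forms contribute a constant. So we fix $q\in\{p-1,p\}$ and consider the eigenvalues $\lambda_j(s)$ of (\ref{rayleigh}) for $g_s$.

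\medskip

\textbf{Step 1: the second derivative.} The operators $A_q(s)$, $A_{q+1}(s)$ and $m(s)$ of section 2 are holomorphic in a disc $|s|\leq2\varepsilon_0$ which does not depend on $\gamma$. They equal $I+O(|s|)$ there. On $\mathcal H$, put $R=(1+r^2d^*d)^{-1/2}$, formed with $g$, and
\[
B(s)=r^2(dR)^*\big(A_{q+1}(s)-I\big)dR+R\big(m(s)-I\big)R.
\]
Since $r^2\|dR\omega\|^2+\|R\omega\|^2=\|\omega\|^2$, we have $\|B(s)\|\leq C|s|$. We take $\varepsilon_0$ so small that this is at most $1/2$.

The quadratic form $r^2\langle A_{q+1}(s)d\omega,d\omega\rangle+\langle m(s)\omega,\omega\rangle$ is that of $R^{-1}(I+B(s))R^{-1}$. Hence for real $s$ the operator
\[
K(s)=m(s)^{1/2}R\,(I+B(s))^{-1}R\,m(s)^{1/2}
\]
is self-adjoint, with eigenvalues $(1+r^2\lambda_j(s))^{-1}$.

By Weyl's law, $\Tr R^{2n}\leq Cr^{-n}$. H\"older's inequality for Schatten norms then gives $\|K(s)\|\leq C$ and $\|K(s)^n\|_1\leq Cr^{-n}$ on the disc. By Cauchy's estimates, the first two derivatives of $K(s)$ and $K(s)^n$ satisfy the same bounds on $[0,\varepsilon_0]$.

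Choose $\psi\in C_c^\infty(\mathbb R)$ such that $\phi(x):=x^n\psi(x)$ equals $f(1/x-1)$ on $(0,1]$. This is possible because $f$ is a Schwartz function. Then
\[
\sum_jf(r^2\lambda_j(s))=\Tr\phi(K(s))=\frac1{2\pi}\int\hat\psi(\tau)\Tr\big(K(s)^ne^{i\tau K(s)}\big)\,d\tau.
\]
By Duhamel's formula, the first two $s$-derivatives of $e^{i\tau K(s)}$ have norm at most $C(1+|\tau|)^2$. So the second derivative of the left side is at most $C_Fr^{-n}$ on $[0,\varepsilon_0]$.

\medskip

\textbf{Step 2: the first derivative.} At $s=0$ the derivative is $\Tr(\phi'(K)\dot K)$. Let $\omega_j$ be an orthonormal basis of $\mathcal H$ consisting of eigenforms for $g$. Since $\dot m=P\dot A_qP$,
\[
\langle\dot K\omega_j,\omega_j\rangle=-\frac{r^2}{(1+r^2\lambda_j)^2}\Big(\langle\dot A_{q+1}d\omega_j,d\omega_j\rangle-\lambda_j\langle\dot A_q\omega_j,\omega_j\rangle\Big).
\]
The derivative is therefore
\[
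\Tr\big(\dot A_{q+1}\,r^2dd^*f'(r^2\Delta)\big)-\Tr\big(\dot A_q\,r^2d^*d\,f'(r^2\Delta)\big),
\]
where $\Delta$ is the Laplacian of $g$ in the appropriate degree. The operators $\dot A_q$ and $\dot A_{q+1}$ act pointwise and are linear in $\gamma/\varepsilon$.

We add the two values of $q$ and apply Taylor's theorem at $s=\varepsilon$. This gives
\begin{equation}\label{taylor}
\Tr F(r\sqrt{\tilde\Delta})-\Tr F(r\sqrt{\Delta_M})=\int_M\langle T_r,\gamma\rangle+O(r^{-n}\varepsilon^2),
\end{equation}
where $T_r$ is a smooth tensor which does not depend on $\gamma$. By the expansions recalled above,
\[
T_r=r^{-n}\big(T^{(0)}+r^2T^{(1)}+O(r^4)\big)
\]
uniformly on $M$.

To identify the two coefficients, take $\gamma$ smooth. The expansion of the derivative then holds uniformly along the path $g_s$. Integrate it in $s$ and compare with (\ref{weyl}). We find that $T^{(0)}$ is the gradient of $w_0(F)\Vol$ and that $T^{(1)}$ is the gradient of $w_1(F)\int\scal$. In particular $T^{(1)}=0$ when $n=2$, by Gauss--Bonnet.

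For measurable $\gamma$, the change in volume equals its linearization up to $O(\varepsilon^2)$. So (\ref{taylor}) proves the proposition.
\end{proof}

\subsection{Exact scaling below the mesh}

Set $\eta=1/(2n+2)$ and $\tau_0=\eta/\Lambda$. The next statement is a wave equation form of Cheeger's finite expansion, with an explicit range of validity.

\begin{proposition}\label{scaling}
Let $F\in\mathcal S$, with $\hat F$ supported in $(-\tau_0,\tau_0)$. Then for $0<\rho\leq1$, the trace $\Tr F(\rho h\sqrt{\Delta_X})$ is a polynomial in $1/\rho$ of degree at most $n$.
\end{proposition}

\begin{proof}
We localize by finite propagation speed, as in \cite{cgt}. Let $D=d+d^*$ on $X$. For Lipschitz $\chi$, the commutator $[D,\chi]$ acts pointwise, with norm $|d\chi|$. Let $\chi$ be the distance to the support of a form $u$. Gronwall's inequality gives $\|e^{a\chi}e^{i\tau D}u\|\leq e^{a|\tau|}\|u\|$. Letting $a\to\infty$ shows that $e^{i\tau D}$ enlarges supports by at most $|\tau|$.

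Let $u_j$ be orthonormal eigenforms of $\Delta_X$, and put
\[
e_\rho=\sum_jF(\rho h\sqrt{\lambda_j})\,|u_j|^2\in L^1(X).
\]
For an open set $W$ we have $\int_We_\rho=\Tr\big(1_WF(\rho h\sqrt{\Delta_X})1_W\big)$. Now write $F(\rho hD)=\frac1{2\pi}\int\hat F(\tau)e^{i\tau\rho hD}\,d\tau$. By uniqueness for the wave equation, $\int_We_\rho$ depends only on the $\rho h\tau_0$-neighborhood of $W$. It is unchanged if that neighborhood and $\rho$ are scaled by the same factor.

For each vertex $v$ let $\beta_v$ be its barycentric coordinate. By (i), $\beta_v$ has Lipschitz constant at most $\Lambda/h$. For a $k$-simplex $\varsigma$, put
\[
W_\varsigma(\rho)=\{\beta_v>\rho\eta\text{ for all vertices }v\text{ of }\varsigma\}.
\]
The $\rho h\tau_0$-neighborhood of this set lies in the open star of $\varsigma$. The star is an open subset of the tangent cone of $X$ along $\varsigma$. Translations parallel to $\varsigma$ act on that cone by isometries, and dilations about points of $\varsigma$ act by similarities.

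Let $S$ be an $n$-simplex containing $\varsigma$, and let $y=(\beta_v)_{v\notin\varsigma}$ be its other $n-k$ barycentric coordinates. By translation invariance, $e_\rho$ is almost everywhere a function of $y$ alone on the convex set $S\cap W_\varsigma(\rho)$. Dilation by $\rho$ about the barycenter of $\varsigma$ maps $W_\varsigma(1)$ into $W_\varsigma(\rho)$ and multiplies $y$ by $\rho$. Since $(n+1)\eta<1$, every $y\in[0,\eta]^{n-k}$ occurs in $S\cap W_\varsigma(1)$. Hence there is an integrable function $E$ on $[0,\eta]^{n-k}$, independent of $\rho$, such that
\[
e_\rho=\rho^{-n}E(y/\rho)\quad\text{on}\quad S_\varsigma(\rho):=S\cap W_\varsigma(\rho)\cap\{y\in[0,\rho\eta]^{n-k}\}.
\]

The set $S_\varsigma(\rho)$ consists of the points of $S$ whose coordinates exceed $\rho\eta$ exactly at the vertices of $\varsigma$. As $\varsigma$ runs over the nonempty faces of $S$, these sets partition $S$. The slice of $S_\varsigma(\rho)$ at a fixed $y$ is a $k$-simplex of barycentric volume $(1-|y|_1-(k+1)\rho\eta)^k/k!$. Replacing $y$ by $\rho y$, we obtain
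\[
\int_{S_\varsigma(\rho)}e_\rho=\frac{n!\Vol S}{k!}\int_{[0,\eta]^{n-k}}E(y)\Big(\frac1\rho-|y|_1-(k+1)\eta\Big)^k\,dy.
\]
This is a polynomial in $1/\rho$ of degree at most $k$. Summing over $S$ and $\varsigma$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{structure}}

Define a continuous linear functional on $\mathcal S$ by
\[
N_X(F)=h^{n-4}\Big(\Tr F(h\sqrt{\Delta_X})-h^{-n}w_0(F)\Vol X-h^{2-n}w_1(F)\int_M\scal\Big).
\]
Apply (\ref{weyl}) and Proposition \ref{rough} with $r=h$ and $\varepsilon\leq Ch^2$. They show that for each $F$, the number $N_X(F)$ is bounded independently of $X$ and $h$. By the Banach--Steinhaus theorem, there is a single continuous seminorm on $\mathcal S$ such that
\begin{equation}\label{equi}
|N_X(F)|\leq\|F\|\qquad\text{for all }X,\ h\text{ and }F.
\end{equation}

Let $\mathcal L=\prod_{k=0}^n(\xi\partial_\xi+k)$. Then
\[
(\mathcal LF)(\rho\xi)=\prod_{k=0}^n(\rho\partial_\rho+k)\,F(\rho\xi),
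\]
and the operator on the right annihilates $1,\rho^{-1},\dots,\rho^{-n}$. Proposition \ref{scaling} and the homogeneity of $w_0$ and $w_1$ therefore give
\begin{equation}\label{kill}
N_X(\mathcal LF)=0\qquad\text{if }\operatorname{supp}\hat F\subset(-\tau_0,\tau_0).
\end{equation}

Now take $G_\rho(\xi)=e^{-\rho^2\xi^2}$ with $0<\rho\leq1$, and put $u(\rho)=N_X(G_\rho)$. We have $\hat G_\rho(\tau)=\sqrt\pi\,\rho^{-1}e^{-\tau^2/4\rho^2}$. Multiplying this by a fixed even cutoff, we split $G_\rho$ into two parts. The first satisfies the hypothesis of (\ref{kill}). Every seminorm of the second is $O(e^{-c/\rho^2})$. By (\ref{equi}),
\begin{equation}\label{ode}
\prod_{k=0}^n(\rho\partial_\rho+k)\,u=N_X(\mathcal LG_\rho)=O(e^{-c/\rho^2}).
\end{equation}

The operator $\rho\partial_\rho+k$ has the right inverse $v\mapsto\rho^{-k}\int_0^\rho x^{k-1}v(x)\,dx$, which preserves the bound $O(e^{-c/\rho^2})$ on $(0,1]$. So (\ref{ode}) has a particular solution with that bound, and
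\[
u(\rho)=\sum_{k=0}^n\alpha_k\,\rho^{k-n}+O(e^{-c/\rho^2}).
\]
By (\ref{equi}), $u$ is uniformly bounded on $[1/2,1]$. Hence the $\alpha_k$ are uniformly bounded.

Setting $t=\rho^2h^2$ gives (\ref{below}), with
\[
b_0=w_0(G_1)\Vol X+\alpha_0h^4,\qquad b_2=a_2+\alpha_2h^2,\qquad b_k=\alpha_kh^{4-k}\quad(k\neq0,2).
\]
Since $a_0=w_0(G_1)\Vol M$ and $a_1=a_3=0$, this proves (\ref{coeff}). Finally, (\ref{above}) is Proposition \ref{rough} with $F=G_1$ and $r=\sqrt t$, combined with the formula for $b_0$. \qed

\appendix

\section{Proof of the Technical Lemma}

We prove Lemma \ref{tech}. Here $\Sigma$ has area $4\pi$, and $\Delta$ is the nonnegative Laplacian of the round sphere. Write $s=\sigma/h^2$. Unless stated otherwise, error terms are uniform for $\sigma$ in compact subsets of $(0,\infty)$.

Let $\mathcal P$ be the span of the functions $s$, $1$, $\log s$ and $1/s$; this space is unchanged when $s$ is rescaled. We compute
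\[
Y(s)=h^2y(\sigma)=\int_0^\infty e^{-st}e(t)\,\frac{dt}t
\]
modulo $\mathcal P$ and $o(h^2)$. At the end we show that the term in $\mathcal P$ is negligible.

\subsection{Conformal coordinates}

We use the following consequence of the holomorphic dependence theorem of Ahlfors and Bers \cite{ab}. Fix $q>2$. Let $f$ be a quasiconformal map of the sphere which fixes $0,1,\infty$ and whose Beltrami coefficient has sufficiently small supremum $\varepsilon$. Then $f$ is within $C_q\varepsilon$ of the identity in $W^{1,q}$, and hence also uniformly.

Choose a conformal map $\Psi:S^2\to\Sigma$ such that $f=\Phi\circ\Psi$ fixes $0,1,\infty$. The estimate applies to $f$ and $f^{-1}$ with $\varepsilon=O(h^2)$. The pullback of the metric of $\Sigma$ is $V$ times the round metric, where $V$ is $1+O(h^2)$ times the Jacobian of $f$. Put $v=V-1$. Then
\[
\int v=0,\qquad\|v\|_8\leq Ch^2,\qquad\|V^{-1}\|_4\leq C.
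\]
The last bound comes from the estimate for $f^{-1}$ by a change of variables. The vertices correspond to points $z_i\in S^2$ at spherical distances $r_{ij}=d_{ij}+O(h^2)$.

Let $w$ be $\frac12\log V$ minus its mean. The curvature equation is
\[
\Delta w=\vartheta:=\sum_i\theta_i\delta_{z_i}-1.
\]
From $0\leq v-\log V\leq v^2/V$ and H\"older's inequality we get
\begin{equation}\label{vw}
\|v-2w\|_2=O(h^4),\qquad\|w\|_2=O(h^2).
\end{equation}

\subsection{Reduction to a quadratic form}

Let $G_s=(\Delta+s)^{-1}$, and write $G_s(r)$ for its kernel at distance $r$. For $s\geq1$ and $2\leq q\leq\infty$, the Schatten norms satisfy
\begin{equation}\label{schatten}
\|G_s^{1/2}\varphi\,G_s^{1/2}\|_q\leq Cs^{1/q-1}\|\varphi\|_q.
\end{equation}
This is clear for $q=\infty$. For $q=2$ it follows from $\int G_s(r)^2\leq C/s$. The other cases follow by interpolation.

Let $A=sG_s^{1/2}vG_s^{1/2}$ and $\mathcal D(s)=\det_2(I+A)$. We claim that
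\begin{equation}\label{second}
-(\log\mathcal D)''(s)=\Tr(\Delta_\Sigma+s)^{-2}-\Tr(\Delta+s)^{-2}.
\end{equation}
To see this, compress $A$ to the spherical harmonics of degree at most $L$. The compression has trace zero, because $\int v=0$ and the compressed resolvent is constant on the diagonal. Its regularized determinant is therefore a constant multiple of $\prod_j(\lambda_{j,L}+s)/(\lambda_j+s)$. Here $\lambda_j$ are the round eigenvalues, and $\lambda_{j,L}$ are the Rayleigh--Ritz values of $\int|d\varphi|^2/\int V\varphi^2$. As $L\to\infty$, the $\lambda_{j,L}$ decrease to the eigenvalues of $\Sigma$. The determinants converge to $\mathcal D$ locally uniformly on $\Re s>0$. This proves (\ref{second}).

By definition, $Y''=\Tr(\Delta_\Sigma+s)^{-2}-1/s-b_2/s^2$. The corresponding function $Y_0$ for the round sphere satisfies the same identity with $1/3$ in place of $b_2$. Moreover $Y_0=1/(15s)+O(s^{-2})$. Hence $Y=-\log\mathcal D+O(h^4)$ modulo $\mathcal P$.

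By (\ref{schatten}), $\|A\|_3^3\leq Cs\|v\|_3^3=O(h^4)$. So $-\log\mathcal D=\frac12\Tr A^2+O(h^4)$. By (\ref{vw}) and (\ref{schatten}), replacing $v$ by $2w$ in this trace costs another $O(h^4)$. Writing $*$ for convolution with a zonal kernel, we have shown that
\begin{equation}\label{quad}
Y(s)=\langle w,u_s*w\rangle+O(h^4)\pmod{\mathcal P},\qquad u_s(r)=2s^2G_s(r)^2.
\end{equation}

\subsection{The pair interaction}

For zonal functions define
\[
(J\varphi)(r)=\int_r^\pi\frac1{\sin a}\int_a^\pi\varphi(b)\sin b\,db\,da,\qquad
(J^*\varphi)(r)=\int_0^r\frac1{\sin a}\int_0^a\varphi(b)\sin b\,db\,da.
\]
These operators are adjoint on $S^2$, and $\Delta J\varphi=(\int\varphi)\delta-\varphi$. Let $\mathcal G$ be the Green function with mean zero, so that $\Delta\mathcal G=\delta-1/(4\pi)$. Put
\[
\kappa_s=J^2u_s,\qquad m_j=\int J^ju_s\quad(j=0,1,2),\qquad k_s=\kappa_s-m_1\mathcal G.
\]
Applying the formula for $\Delta J$ twice gives $u_s=m_0\delta+\Delta^2k_s$. Thus convolution with $k_s$ multiplies harmonics of degree $\ell$ by $O(\ell^{-4})$. In particular $k_s$ is continuous, and $\langle w,u_s*w\rangle=m_0\|w\|_2^2+\langle\vartheta,k_s*\vartheta\rangle$. Since $\sum\theta_i=4\pi$ and $\int k_s=m_2$, this expands to
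\begin{equation}\label{expand}
\langle w,u_s*w\rangle=\sum_{i\neq j}\theta_i\theta_j\kappa_s(r_{ij})+m_0\|w\|_2^2-m_1\mathcal W-4\pi m_2+k_s(0)\sum_i\theta_i^2,
\end{equation}
where $\mathcal W=\sum_{i\neq j}\theta_i\theta_j\mathcal G(r_{ij})$.

We show that the last four terms lie in $\mathcal P$ up to $o(h^2)$. The heat kernel of the sphere differs from $(4\pi t)^{-1}e^{-r^2/4t}$ by at most $Ce^{-r^2/5t}$. Taking the Laplace transform and setting $x=r\sqrt s$, we get $G_s(r)=K_0(x)/(2\pi)+O(s^{-1}e^{-cx})$. Hence
\begin{equation}\label{uscale}
u_s(r)=s^2U(x)+O\big(s\,(1+\log_+(1/x))\,e^{-cx}\big)
\end{equation}
for all $s\geq1$.

By adjointness, $m_1=\int u_s\,J^*1$ and $m_2=\int u_s\,J^*J^*1$. Also $k_s-m_2/(4\pi)=\mathcal G*\mathcal G*(u_s-m_0\delta)$, and $\mathcal G*\mathcal G$ equals its value at $0$ minus $J^*\mathcal G$. Therefore
\[
k_s(0)=\frac{m_2}{4\pi}-\int u_s\,J^*\mathcal G.
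\]
The three weights are integrable on the sphere, and near $r=0$ they satisfy
\[
J^*1=\frac{r^2}4+O(r^4),\qquad J^*J^*1=\frac{r^4}{64}+O(r^6),\qquad J^*\mathcal G=C'r^2\log r+C''r^2+O(r^3).
\]
With (\ref{uscale}) this gives, for certain absolute constants $C_j$,
\begin{gather*}
m_0=C_0s+O(1),\qquad m_1=C_1+O(s^{-1}),\qquad m_2=C_2s^{-1}+O(s^{-2}),\\
k_s(0)=C_3\log s+C_4+o(1).
\end{gather*}

We know that $\|w\|_2^2=O(h^4)$ and $\sum\theta_i^2=O(h^2)$. Moreover $\mathcal W\to0$. Indeed, by (\ref{vw}) the measures $\sum\theta_i\delta_{z_i}$, which have bounded total variation, converge weakly to the area measure. The function $\mathcal G$ has mean zero. Pairs near the diagonal contribute uniformly little, because $|\theta_i|\leq Ch^2$ and $r_{ij}\geq ch$.

So (\ref{quad}) and (\ref{expand}) give
\begin{equation}\label{almost}
y(\sigma)=h^{-2}\sum_{i\neq j}\theta_i\theta_j\kappa_s(r_{ij})+o(1)\pmod{\mathcal P}.
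\end{equation}

\subsection{The flat limit}

Since $\sin x/x$ decreases on $(0,\pi)$, the kernel of $J$ satisfies
\[
\sin b\int_r^b\frac{da}{\sin a}\leq b\log\frac br.
\]
The ratio of the two sides tends to $1$ as $b\to0$. By (\ref{uscale}) it follows that $0\leq\kappa_s(r)\leq\bar\kappa(r\sqrt s)$, after adjusting the constants in (\ref{kbound}). By dominated convergence, $\kappa_s(x/\sqrt s)\to\kappa(x)$. The convergence is locally uniform on $(0,\infty)$, because these functions are monotone.

In the sum in (\ref{almost}) and in $y^\flat$, the pairs with $d_{ij}>Lh$ contribute an amount which tends to zero as $L\to\infty$, uniformly in $h$. For the remaining pairs, $r_{ij}\sqrt s=\sqrt\sigma\,d_{ij}/h+O(h)$ stays in a compact subset of $(0,\infty)$. Hence
\[
y(\sigma)-y^\flat(\sigma)=P_\Sigma(\sigma)+o(1),\qquad P_\Sigma\in\mathcal P,
\]
locally uniformly in $\sigma$.

By (\ref{ybound}), $P_\Sigma$ is bounded on $[1,2]$, and so it is bounded in the four-dimensional space $\mathcal P$. Again by (\ref{ybound}), any limit point of $P_\Sigma$ as $h\to0$ decays exponentially in $\sqrt\sigma$. The only such element of $\mathcal P$ is zero. Thus $P_\Sigma\to0$, and Lemma \ref{tech} is proved. \qed

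\end{document}
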